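\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\HF}{\operatorname{HF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{\Large A short proof that the mapping class group acts faithfully\\ on the odd character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite extension of the mapping class group of a closed surface acts by symplectomorphisms on the odd character variety. Daemi and Scaduto showed that, in genus at least $2$, no non-trivial element acts by a map symplectically isotopic to the identity. We give a shorter proof. It applies Kronheimer and Mrowka's non-vanishing theorem for instanton homology to a $3$-manifold built from the thickened surface and just two $2$-handles. The proof does not use the Atiyah--Floer Conjecture, approximation by perturbations along disjoint loops, pseudo-Anosov maps, or the growth of Heegaard distance.
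\end{abstract}

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g\geq 2$ and a point $p\in\Sigma$. Let $R\subset SU(2)^{2g}$ be the submanifold of homomorphisms $r:\pi_1(\Sigma\setminus p)\to SU(2)$ taking a small loop around $p$ to $-1$. Its quotient by conjugation is the odd character variety $M_g$, a closed, simply-connected symplectic manifold of dimension $6g-6$ \cite{AB,Ne}.

An orientation-preserving diffeomorphism $\phi$ of $(\Sigma,p)$ acts on $M_g$ by the symplectomorphism $f_\phi[r]=[r\circ\phi_*^{-1}]$. This action descends to a quotient $\widehat\Gamma_g$ of $\Mod(\Sigma,p)$ which is an extension
\[
 1\to H^1(\Sigma;\Z/2)\to\widehat\Gamma_g\to\Mod(\Sigma)\to 1,
\]
and a class $\alpha\in H^1(\Sigma;\Z/2)$ acts by $r\mapsto(-1)^\alpha r$; see \cite[\S 2.1]{Sm}. Passing to isotopy classes gives $\widehat\rho:\widehat\Gamma_g\to\pi_0\operatorname{Symp}(M_g)$. Our purpose is to give a short proof of the following.

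\begin{theorem}[Daemi--Scaduto \cite{DS1}]\label{thm:main}
The homomorphism $\widehat\rho$ is injective for every $g\geq 2$.
\end{theorem}

\noindent This settles a question of Dostoglou and Salamon \cite{DoS1}. The genus $2$ case is due to Smith \cite{Sm}, and Daemi and Scaduto gave a second proof of the general case in \cite{DS2}.

We deduce Theorem \ref{thm:main} from a statement about two curves. For a non-separating simple closed curve $c\subset\Sigma\setminus p$, consider the compact set
\[
 Z_c=\{[r]\in M_g : r(c)=1\}.
\]
Write $a\cdot b$ and $i(a,b)$ for the algebraic and geometric intersection numbers of curves, always taken in the closed surface $\Sigma$.

\begin{theorem}\label{thm:curves}
Let $a,b\subset\Sigma\setminus p$ be non-separating simple closed curves. Assume that either
\begin{center}
{\rm (i)} $a=b$, \qquad or \qquad {\rm (ii)} $a\cdot b=0$ and $i(a,b)>0$.
\end{center}
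Then $\psi(Z_a)\cap Z_b\neq\emptyset$ for every Hamiltonian diffeomorphism $\psi$ of $M_g$.
\end{theorem}

\noindent Sliding $c$ across $p$ changes the sign of $r(c)$, and so moves $Z_c$ off itself. Theorem \ref{thm:curves} therefore prevents an element of $\ker\widehat\rho$ from sending $c$ to a curve that crosses $c$, and Theorem \ref{thm:main} follows quickly. For $g=2$ the sets $Z_c$ are Lagrangian spheres, and Theorem \ref{thm:curves} overlaps with the results on these spheres in \cite{Sm,DS2}.

The plan of playing two disjoint subsets of $M_g$ against Kronheimer and Mrowka's non-vanishing theorem \cite{KM2} comes from \cite{DS1}. That theorem remains the one deep ingredient, as it is in both earlier proofs for general $g$. We simplify each of the two steps needed to apply it.

The first step relates Hamiltonian isotopies to instanton homology. In \cite{DS1} this is done by the Atiyah--Floer theorem of \cite{DFL}. In \cite{DS2}, answering a question of Mrowka, it is done with holonomy perturbations, and we borrow that idea. The perturbations in \cite{DS2} are supported near disjoint embedded loops, and a main technical theorem there, which extends work of Zentner \cite{Ze}, shows that they approximate all Hamiltonian diffeomorphisms. We instead use immersed loops with a common basepoint, a device found in the work of Dostoglou and Salamon \cite{DoS2}. Every function on $M_g$ is then realized exactly, and the step becomes a first variation formula.

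The second step produces an irreducible $3$-manifold from a mapping class. Following Clarkson \cite{Cl}, both \cite{DS1} and \cite{DS2} do this through the growth of Heegaard distance under powers of a pseudo-Anosov map. We attach only one $2$-handle on each side of $\Sigma$. The compressing disks can then be listed, and a single essential crossing of two homologous curves forces irreducibility.

For completeness we also recover the categorical refinement in \cite{DS1}.

\begin{theorem}[\cite{DS1}]\label{thm:fukaya}
If $g\geq 3$ and $1\neq\phi\in\widehat\Gamma_g$, then there are simply-connected Lagrangians $L,L'\subset M_g$ with $\HF(L,L')=0$ and $\HF(L,f_\phi(L'))\neq 0$.
\end{theorem}

\noindent For this statement we do use \cite{DFL} and measured laminations. Neither enters the proofs of Theorems \ref{thm:main} and \ref{thm:curves}.

Section \ref{sec:background} recalls what we need from instanton homology and carries out the first step. Section \ref{sec:proofs} contains the second step and the proofs of the theorems, and Section \ref{sec:further} poses two questions.

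\section{Background on instanton Floer homology}\label{sec:background}

Let $Y$ be a closed, connected, oriented $3$-manifold and $w\subset Y$ an oriented knot. We assume that $(Y,w)$ is \emph{admissible}, meaning that some closed oriented surface has odd intersection number with $w$. Let $E\to Y$ be the $U(2)$-bundle with $c_1(E)$ dual to $w$. Fix a connection on $\det E$ that is trivial outside a thin tube around $w$. We consider only connections on $E$ inducing this one, and only gauge transformations of determinant $1$. Write $F_A$ for the traceless part of the curvature of $A$, and call $A$ \emph{flat} if $F_A=0$. We normalize the Chern--Simons functional so that
\[
 d\CS_A(v)=-\int_Y\tr(F_A\wedge v).
\]

Floer's instanton homology $I_*(Y,w)$ is the Morse homology of a perturbation $\CS+f$ \cite{Fl,Do}. The standard perturbations are sums of \emph{cylinder functions}, see \cite[\S 3.2]{KM3} and \cite[\S 3.4]{KM4}. We need only those supported away from the tube. Take immersions $q_1,\dots,q_m$ of $S^1\times D^2$ into the complement of the tube which agree near $\{0\}\times D^2$, where $S^1=\R/\Z$. Take also a smooth function $h:SU(2)^m\to\R$ invariant under simultaneous conjugation, and a non-negative $2$-form $\mu$ of integral $1$ supported in the interior of $D^2$. The associated cylinder function is
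\begin{equation}\label{eq:cylinder}
 A\longmapsto\int_{z\in D^2}h\big(\Hol_{q_1(\cdot,z)}A,\dots,\Hol_{q_m(\cdot,z)}A\big)\,\mu .
\end{equation}

\begin{theorem}[{Kronheimer--Mrowka \cite[Theorem 7.21]{KM2}}]\label{thm:KM}
If $(Y,w)$ is admissible and $Y$ is irreducible, then $I_*(Y,w)\neq0$.
\end{theorem}

We also use two formal consequences of the invariance and functoriality of $I_*$, for which see \cite{Do,KM3,KM4}.

\begin{lemma}\label{lem:formal}
Let $(Y,w)$ be admissible.
\begin{enumerate}
\item[{\rm (a)}] If $f$ is a finite sum of cylinder functions, not necessarily small, and $\CS+f$ has no critical points, then $I_*(Y,w)=0$.
\item[{\rm (b)}] If $I_*(Y,w)\neq0$, then $I_*(Y\#(S^1\times S^2),w)\neq0$, where the sum is taken away from $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A Floer complex is defined for any perturbation whose critical points are irreducible and non-degenerate and whose trajectory spaces are regular. Smallness is ordinarily assumed only to exclude reducible critical points. For $f$ these conditions are vacuous, and the complex is zero. Let $f_0$ be a small regular perturbation. The composite of the continuation maps from the complex of $f_0$ to that of $f$ and back is chain homotopic to the identity. (No reducibles intervene, since all solutions involved are asymptotic to irreducible critical points.) Hence $I_*(Y,w)=0$. Large perturbations are used in the same way in \cite{KM1,LPZ}.

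(b) Insert a cancelling pair of a $1$-handle and a $2$-handle in the product cobordism $[0,1]\times Y$, away from $[0,1]\times w$. This factors the identity map of $I_*(Y,w)$ through $I_*(Y\#(S^1\times S^2),w)$.
\end{proof}

Let $a,b\subset\Sigma\setminus p$ be non-separating simple closed curves. Attach $2$-handles to $[0,1]\times\Sigma$ along $\{0\}\times a$ and $\{1\}\times b$, away from $[0,1]\times\{p\}$, and call the result $X_{a,b}$. Its boundary consists of two surfaces of genus $g-1$. Glue these by a diffeomorphism taking $(0,p)$ to $(1,p)$, so as to obtain a closed oriented manifold $Y_{a,b}$. When $a=b$ use the obvious identification; otherwise any choice will do. The arc $[0,1]\times\{p\}$ closes up to a knot $w$. It meets $\{\frac12\}\times\Sigma$ once, so $(Y_{a,b},w)$ is admissible.

\begin{prop}\label{prop:displace}
If $\psi(Z_a)\cap Z_b=\emptyset$ for some Hamiltonian diffeomorphism $\psi$ of $M_g$, then $I_*(Y_{a,b},w)=0$.
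\end{prop}

\begin{proof}
We may generate $\psi$ by a Hamiltonian $H(t,x)$ that vanishes for $t$ near $0$ and $1$. Take a fine partition of unity $\{\chi_k\}$ on $[0,1]$ and points $t_k\in\operatorname{supp}\chi_k$. Then $\sum_k\chi_k(t)H(t_k,\cdot)$ is $C^1$-close to $H(t,\cdot)$, uniformly in $t$. Its time-one map is thus $C^0$-close to $\psi$, and still moves $Z_a$ off $Z_b$. After discarding zero terms and rescaling, we may assume that $\psi$ is generated by a finite sum
\begin{equation}\label{eq:ham}
 \sum_k\chi_k(t)H_k,\qquad H_k\in C^\infty(M_g),
\end{equation}
where each $\chi_k\geq0$ has integral $1$ and compact support in $(0,1)$.

Arrange that over $[0,1]\times\Sigma$ the bundle $E$ and the connection on $\det E$ are pulled back from $\Sigma$, and that the tube is $[0,1]\times N$ for a small disk $N$ around $p$. Holonomy on $\Sigma\setminus N$ identifies gauge classes of flat connections on $E|_\Sigma$ with points of $M_g$. The symplectic form is induced by $\omega(u,v)=-\int_\Sigma\tr(u\wedge v)$.

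We first extend $H_k$ to all connections on $E|_\Sigma$. Pull it back to $R$, extend smoothly to $SU(2)^{2g}$, and average over conjugation, obtaining an invariant function $h_k$. Represent the standard generators of $\pi_1(\Sigma\setminus N)$ by immersed loops which coincide near the basepoint. Thicken these to immersions $\gamma_1,\dots,\gamma_{2g}:S^1\times[-1,1]\to\Sigma\setminus N$ which agree near $\{0\}\times[-1,1]$. For a bump function $\beta\geq0$ on $(-1,1)$ of integral $1$, set
\[
 \widetilde H_k(B)=\int_{-1}^1h_k\big(\Hol_{\gamma_1(\cdot,s)}B,\dots,\Hol_{\gamma_{2g}(\cdot,s)}B\big)\,\beta(s)\,ds .
\]
When $B$ is flat, the tuple of holonomies lies in $R$ and represents $[B]$ for every $s$. Therefore
\begin{equation}\label{eq:restrict}
 \widetilde H_k(B)=H_k([B])\quad\text{for flat }B .
\end{equation}
For a connection $A$ on $Y_{a,b}$, let $B_t$ be its restriction to $\{t\}\times\Sigma$, and define
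\[
 f(A)=-\sum_k\int_0^1\chi_k(t)\,\widetilde H_k(B_t)\,dt .
\]
The $k$th term has the form \eqref{eq:cylinder}, with $q_j(\theta,s,t)=(t,\gamma_j(\theta,s))$, $h=-h_k$ and $\mu=\beta(s)\chi_k(t)\,ds\,dt$. Here $(s,t)$ ranges over a disk in $(-1,1)\times(0,1)$ whose interior contains the support of $\mu$.

Suppose $A$ is a critical point of $\CS+f$. Over $[0,1]\times\Sigma$, choose a gauge in which $A$ has no $dt$ component, so that $F_A=F_{B_t}+dt\wedge\dot B_t$. The derivative of $\CS+f$ along a variation $v_t+\xi_t\,dt$ supported in $(0,1)\times\Sigma$ is
\[
 \int_0^1\Big(\omega(\dot B_t,v_t)-\sum_k\chi_k(t)\,d\widetilde H_k(v_t)-\int_\Sigma\tr(F_{B_t}\xi_t)\Big)\,dt .
\]
The variation $\xi_t$ does not affect $f$, because all the loops lie in slices. Since the derivative vanishes, we obtain
\[
 F_{B_t}=0,\qquad\omega(\dot B_t,\cdot)=\sum_k\chi_k(t)\,d\widetilde H_k .
\]
The first equation says that $x(t)=[B_t]$ is a path in $M_g$. Evaluate the second on vectors tangent to the space of flat connections. By \eqref{eq:restrict}, it says that $x(t)$ is a trajectory of the Hamiltonian \eqref{eq:ham}. Thus $x(1)=\psi(x(0))$.

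Finally, $A$ is flat on the $2$-handles, which miss both the tube and the support of the perturbation. So $B_0$ has trivial holonomy around $a$, and $B_1$ has trivial holonomy around $b$. This gives $x(1)\in\psi(Z_a)\cap Z_b$, contrary to assumption. Hence $\CS+f$ has no critical points, and Lemma \ref{lem:formal}(a) applies.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

The surface $\Sigma=\{\frac12\}\times\Sigma$ splits $X_{a,b}$ into compression bodies $W_a$ and $W_b$, each containing one $2$-handle. A \emph{meridian} of a compression body is an essential simple closed curve in $\Sigma$ that bounds a disk in it. We use Haken's lemma in the following standard form, due to Casson and Gordon.

\begin{theorem}[{see \cite[Lemma 1.1]{CG}}]\label{thm:CG}
Let $X=W\cup_\Sigma W'$ be a Heegaard splitting into compression bodies, neither of which is a product. If $i(\delta,\delta')>0$ for all meridians $\delta$ of $W$ and $\delta'$ of $W'$, then $X$ is irreducible and $\partial X$ is incompressible.
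\end{theorem}

\noindent In this situation, a closed oriented manifold obtained by gluing together two boundary components of $X$ is also irreducible, by the usual innermost disk argument.

The meridians of $W_a$ are well known, see for instance \cite{BV}. We include the argument.

\begin{lemma}\label{lem:meridians}
Each meridian of $W_a$ is isotopic in $\Sigma$ either to $a$ or to the boundary of a one-holed torus containing $a$.
\end{lemma}

\begin{proof}
Let $D_a\subset W_a$ be the disk bounded by $a$. Cutting along $D_a$ turns $W_a$ into a product $[0,1]\times F$. It turns $\Sigma$ into the complement, in $F=\{1\}\times F$, of two copies $D_+$ and $D_-$ of $D_a$. Isotope a meridian $\delta=\partial D$ so that it forms no bigon with $a$. After surgery on $D$ along innermost circles, $D\cap D_a$ consists of arcs.

Suppose this intersection is non-empty. An outermost arc cuts off from $D$ a disk in $[0,1]\times F$, bounded by a subarc $\sigma\subset\delta$ and an arc in $D_+$, say. This boundary is null-homotopic in $F$, so $\sigma$ and an arc of $\partial D_+$ bound a disk $\Delta\subset F\setminus\operatorname{int}D_+$. As $\Delta$ is not a bigon, it contains $D_-$. Any arc of $\delta$ leaving $D_-$ is confined to the annulus $\Delta\setminus\operatorname{int}D_-$. It cannot return to $D_-$ without forming a bigon, so it ends on $D_+$. Counting the two ends of $\sigma$ as well, we find more endpoints on $\partial D_+$ than on $\partial D_-$. But both numbers equal $|\delta\cap a|$.

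So $D$ misses $D_a$, and $\delta$ bounds a disk in $F$. This disk contains one or both of $D_\pm$, which gives the two cases.
\end{proof}

\begin{lemma}\label{lem:irreducible}
If $a\cdot b=0$ and $i(a,b)>0$, then $Y_{a,b}$ is irreducible.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:CG}, it is enough to rule out meridians $\delta$ of $W_a$ and $\delta'$ of $W_b$ with $i(\delta,\delta')=0$. Represent all curves by geodesics of a hyperbolic metric on $\Sigma$. Then $a$ crosses $b$, while $\delta$ does not cross $\delta'$. By Lemma \ref{lem:meridians} and symmetry, we may assume $\delta=\partial T$ for a one-holed torus $T\supset a$.

We claim that $b\subset T$. If $\delta'=b$, this holds because $b$ meets $a$ and does not cross $\partial T$. Otherwise $\delta'=\partial T'$ for a one-holed torus $T'\supset b$. The interior of a one-holed torus contains no separating simple geodesic, so neither of $T,T'$ has boundary meeting the interior of the other. Their interiors overlap, so $T=T'$, proving the claim.

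For two non-separating curves in a one-holed torus we have $i(a,b)=|a\cdot b|$. This contradicts the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Proposition \ref{prop:displace}, it suffices to show $I_*(Y_{a,b},w)\neq0$. In case (ii) this follows from Lemma \ref{lem:irreducible} and Theorem \ref{thm:KM}. In case (i), $Y_{a,a}$ is the double of $W_a$, and $W_a$ is $[0,1]\times F$ with one $1$-handle attached. Thus
\[
 Y_{a,a}=(S^1\times F)\#(S^1\times S^2),\qquad w=S^1\times\{\mathrm{pt}\}\subset S^1\times F .
\]
Since $F$ has genus $g-1\geq1$, the manifold $S^1\times F$ is irreducible. Now apply Theorem \ref{thm:KM} and Lemma \ref{lem:formal}(b).
\end{proof}

For a non-separating curve $c\subset\Sigma\setminus p$, let $\bar c$ be a parallel copy such that the annulus between $c$ and $\bar c$ contains $p$. Then
\begin{equation}\label{eq:disjoint}
 Z_{\bar c}=\{[r]:r(c)=-1\},\qquad\text{so}\qquad Z_c\cap Z_{\bar c}=\emptyset .
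\end{equation}
Note also that $f_\phi(Z_c)=Z_{\phi(c)}$ for any orientation-preserving diffeomorphism $\phi$ of $(\Sigma,p)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be the image of $\ker\widehat\rho$ in $\Mod(\Sigma)$, a normal subgroup. Since $M_g$ is simply connected, every element of $\ker\widehat\rho$ acts by a Hamiltonian diffeomorphism. There is a classical $\widehat\Gamma_g$-equivariant isomorphism $H_1(\Sigma;\Q)\cong H^3(M_g;\Q)$, given by slant product with $p_1$ of the universal bundle \cite{AB,Th}. Hence $K$ acts trivially on the homology of $\Sigma$.

\medskip
\emph{Step 1: $i(c,\phi(c))=0$ for all $\phi\in K$ and all non-separating $c$.} Represent $\phi$ by a diffeomorphism of $(\Sigma,p)$ with $f_\phi$ Hamiltonian. By \eqref{eq:disjoint},
\[
 f_\phi(Z_c)\cap Z_{\phi(\bar c)}=f_\phi(Z_c\cap Z_{\bar c})=\emptyset .
\]
The curves $c$ and $\phi(\bar c)$ are homologous, so $c\cdot\phi(\bar c)=0$. Theorem \ref{thm:curves}(ii) now forces $i(c,\phi(\bar c))=0$, and $\bar c$ is isotopic to $c$ in $\Sigma$.

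\medskip
\emph{Step 2: $K$ is trivial.} Suppose that $\phi\in K$ moves the isotopy class of a non-separating curve $c$, and put $c'=\phi(c)$. By Step 1, we may take the homologous curves $c$ and $c'$ to be disjoint. They then cut $\Sigma$ into two pieces of positive genus. Choose a non-separating curve in each piece, and let $d$ be their band sum along an arc that crosses $c$ once and misses $c'$. Each piece contains a curve with algebraic intersection $\pm1$ with $d$. So $d$ is non-separating and cannot be isotoped into either piece, which gives $i(c,d)>0$.

Write $T_c$ for the Dehn twist about $c$. By normality, $K$ contains
\[
 \eta=T_c\,\phi\,T_c^{-1}\phi^{-1}=T_cT_{c'}^{-1}.
\]
As $d$ misses $c'$, we have $\eta(d)=T_c(d)$. By \cite[Proposition 3.2]{FM}, $i(d,\eta(d))=i(c,d)^2>0$, contradicting Step 1.

Thus each $\phi\in K$ fixes every non-separating curve up to isotopy. It commutes with the twists about these curves, which generate $\Mod(\Sigma)$, and so it is central. The only non-trivial central element for $g\geq2$ is the hyperelliptic involution in genus $2$ \cite[\S 3.4]{FM}, and this acts by $-1$ on $H_1(\Sigma;\Q)$. So $\phi=1$.

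\medskip
\emph{Step 3: $\ker\widehat\rho$ is trivial.} By Step 2, $\ker\widehat\rho\subset H^1(\Sigma;\Z/2)$. Given $\alpha\neq0$ in the latter group, choose a non-separating curve $c$ with $\alpha(c)=1$. Then $f_\alpha(Z_c)=Z_{\bar c}$ is disjoint from $Z_c$. By Theorem \ref{thm:curves}(i), $f_\alpha$ is not Hamiltonian.
\end{proof}

It remains to treat the refinement. A \emph{system} is a tuple $\mathbf c=(c_1,\dots,c_{g-1})$ of disjoint simple closed curves in $\Sigma\setminus p$ with connected complement. It determines a compression body $W_{\mathbf c}$ whose inner boundary is a torus, and a Lagrangian
\[
 L_{\mathbf c}=Z_{c_1}\cap\dots\cap Z_{c_{g-1}}\cong SU(2)^{g-1}.
\]
For two systems, form $(Y_{\mathbf a,\mathbf b},w)$ as before, now with $g-1$ handles on each side. The theorem of Daemi, Fukaya and Lipyanskiy \cite{DFL} identifies $\HF(L_{\mathbf a},L_{\mathbf b})$ with the quotient of the $\Z/8$-graded group $I_*(Y_{\mathbf a,\mathbf b},w)$ by an involution of degree $4$. Its hypotheses hold by \cite[Proposition 2.21]{DFL}, because $\pi_1(\Sigma)$ surjects onto the fundamental group of each compression body. In particular, one of these two Floer groups vanishes exactly when the other does.

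\begin{proof}[Proof of Theorem \ref{thm:fukaya}]
We choose a system $\mathbf c$ depending on $\phi$, and set $L=L_{\mathbf c}$ and $L'=L_{\mathbf c'}$, where $\mathbf c'=(\bar c_1,c_2,\dots,c_{g-1})$. By \eqref{eq:disjoint}, $\HF(L,L')=0$.

If $\phi=\alpha\in H^1(\Sigma;\Z/2)$, choose $\mathbf c$ with $\alpha(c_1)=1$ and $\alpha(c_j)=0$ for $j>1$. Then $f_\phi(L')=L$. The manifold $Y_{\mathbf c,\mathbf c}$ is the sum of $T^3$ with $g-1$ copies of $S^1\times S^2$, so $\HF(L,L)\neq0$ by Theorem \ref{thm:KM} and Lemma \ref{lem:formal}(b).

Otherwise $\phi$ is non-central in $\Mod(\Sigma)$, and so acts non-trivially on the space $\mathcal{PML}$ of projective measured laminations. We use the following facts \cite{FLP,Iv}. Every $\Mod(\Sigma)$-orbit in $\mathcal{PML}$ is dense. A pseudo-Anosov class $\tau$ has fixed points $\lambda_\pm$ such that $\tau^n\to\lambda_+$ uniformly on compact sets missing $\lambda_-$, and $i(\lambda_+,\nu)>0$ for all $\nu\neq\lambda_+$.

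Fix a system $\mathbf c_0$, and let $\Lambda\subset\mathcal{PML}$ be the closure of the set of meridians of $W_{\mathbf c_0}$. These are among the meridians of a handlebody, so $\Lambda$ has empty interior by Masur's theorem \cite{Ma}. By density of orbits, there is a pseudo-Anosov $\tau$ with $\lambda_-\notin\Lambda$, and a mapping class $\kappa$ such that $\lambda=\kappa(\lambda_+)$ is moved by $\phi$. Then $i(\lambda,\phi(\lambda))>0$. By continuity, $\lambda$ has a neighborhood $U$ with $i(\nu,\phi(\nu'))>0$ for all $\nu,\nu'\in U$.

Take $\mathbf c=\kappa\tau^n(\mathbf c_0)$ with $n$ large. All meridians of $W_{\mathbf c}$ then lie in $U$, and $W_{\mathbf c'}$ has the same meridians. By Theorem \ref{thm:CG}, $Y_{\mathbf c,\phi(\mathbf c')}$ is irreducible. Theorem \ref{thm:KM} now gives $\HF(L,f_\phi(L'))\neq0$.
\end{proof}

\section{Further questions}\label{sec:further}

The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:curves} involves no Floer theory. A solution to the following problem would therefore remove instanton homology from the proof altogether.

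\begin{problem}
Prove Theorem \ref{thm:curves} for all $g\geq2$ by symplectic methods alone.
\end{problem}

The analogue of Theorem \ref{thm:main} for bundles of coprime rank $n$ and degree $d$ is conjectured in \cite{DS1}. The sets $Z_c$ and the perturbation in Proposition \ref{prop:displace} are defined in every rank, and this suggests a way to approach the conjecture without a higher rank Atiyah--Floer theorem.

\begin{problem}
Does Theorem \ref{thm:curves} hold for the moduli spaces of coprime rank $n\geq3$ and degree $d$?
\end{problem}

\end{document}
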